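\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rs}{\mathrm{Ric}^{\star}}
\newcommand{\mm}{\mathrm{M}}
\newcommand{\kf}{\mathrm{B}}
\newcommand{\mcv}{\mathrm{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
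\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Ricci flow on solvmanifolds of real type]{An elementary proof of convergence for the Ricci flow on solvmanifolds of real type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of B\"ohm and Lafuente: all normalized Ricci flows of left-invariant metrics on a solvable Lie group of real type converge to one and the same non-flat solvsoliton. The proof rests on a least-squares problem for filtrations of the Lie algebra. It assumes no result from geometric invariant theory or from the structure theory of solvsolitons.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ss$ be a simply-connected solvable Lie group with Lie algebra $\sg$. One says that $\Ss$ is of \emph{real type} if it is not abelian and every map $\ad X$, $X\in\sg$, with purely imaginary spectrum is nilpotent. A left-invariant metric on $\Ss$ is a \emph{solvsoliton} if its Ricci endomorphism lies in $\RR\,\Id+\Der(\sg)$. The purpose of this article is to prove the main theorem of \cite{BL19} by elementary means.

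\begin{teointro}[B\"ohm--Lafuente]\label{thm_main}
Let $\Ss$ be a simply-connected solvable Lie group of real type. There is a non-flat solvsoliton $(\bar\Ss,\bar g)$, depending only on $\Ss$, with the following property. Every maximal Ricci flow solution $g(t)$ of left-invariant metrics on $\Ss$ exists for all $t\geq0$, and $\big(\Ss,|\scal(g(t))|\cdot g(t)\big)$ converges to $(\bar\Ss,\bar g)$ in Cheeger-Gromov topology as $t\to\infty$.
\end{teointro}

The proof in \cite{BL19} starts from the real Kirwan-Ness stratification of the space of brackets \cite{GIT}, and from a Lyapunov function for a gauged bracket flow, with its lower bound and rigidity statement \cite{BL18}. To compare two limit solitons, it turns them into critical points of the energy of the moment map, using the structure theory of \cite{Lau11}. It then applies the uniqueness theorem for critical points in an orbit closure \cite{GIT}. It also relies on the classification of flat groups \cite{Mil76} and on convergence theorems for homogeneous spaces \cite{Lau12}, \cite{BL18}.

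None of these results is used here. Besides the formula for the Ricci curvature and textbook Lie theory, such as Lie's theorem and the representations of $\mathfrak{sl}_2$, we need the singular value decomposition and Farkas' lemma.

Recently, Fusi, Lafuente and Stanfield \cite[Thm.~A]{FLS26} obtained subconvergence to solitons, even for the generalized Ricci flow, from a new moment map and the {\L}ojasiewicz inequality. That statement does not compare different initial metrics. It also requires a positive semi-definite Killing form, which fails for some groups of real type, for instance $\RR\ltimes\RR^2$ with eigenvalues $1\pm2i$. A version of Theorem \ref{thm_main} for varying initial metrics appears in \cite[Prop.~7.1]{Blow26}.

Several ideas below are borrowed. We vary brackets instead of metrics, following Lauret \cite{Lau13}, and we keep the plan of \cite{BL19}, which combines a monotone quantity with a uniqueness statement. Our monotone quantity is an additive variant of the one in \cite{BL18}. Our filtration is a form of Kempf's optimal one-parameter subgroup \cite{Kem78}, and corresponds to $\beta^+/\Vert\beta\Vert^2$ in the notation of \cite{BL19}. Its properties are known in the language of strata \cite{Kir84}, \cite{Nes84}, \cite{Lau10}, \cite{BL18}. The modified Ricci curvature and the commutator computation in Lemma \ref{lem_normal} go back to \cite{Heb98}, see also \cite{Lau11}. The reduction to diagonal matrices by compactness is Richardson's, see \cite{Bir71}, and is also used in \cite{GIT}.

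The simplification comes from two direct arguments. First, everything we need about the filtration follows from the first variation of the least-squares problem defining it. In particular, the nilradical is detected by one test variation, built from the weight filtration of a nilpotent map \cite[\S1.6]{Del80}. Second, two solitons in an orbit closure are compared one structure constant at a time, by the sign argument behind Birch's theorem on log-linear models \cite{Bir63}. This makes it unnecessary to study closed orbits, invariant functions or the energy of the moment map.

In Section \ref{sec_real} we fix notation and express the real type condition as an inequality. Section \ref{sec_filt} constructs the filtration, and Section \ref{sec_uniq} shows that there is at most one candidate for the limit. The Ricci flow enters only in Section \ref{sec_proof}, where Theorem \ref{thm_main} is proved.

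\section{Brackets of real type}\label{sec_real}

This section collects the curvature formulas and the one consequence of real type that we use. Throughout, $(\sg,\mu_0)$ is a non-abelian solvable Lie algebra of dimension $n$. By Lie's theorem, the eigenvalues of $\ad_{\mu_0}X$ are given by $\RR$-linear maps $\lambda_1,\dots,\lambda_n:\sg\to\CC$. Their common kernel is the nilradical $\ngo$, which contains $\mu_0(\sg,\sg)$.

The group $\Gl(\sg)$ and its Lie algebra act on $\Lambda^2\sg^*\otimes\sg$ by
\[
 h\cdot\mu=h\mu(h^{-1}\cdot\,,h^{-1}\cdot),\qquad
 \pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\,\cdot,\cdot)-\mu(\cdot,A\,\cdot).
\]
The solvable Lie brackets form a closed invariant subset. Given a basis $e_1,\dots,e_n$ and a triple $\alpha=(i,j,l)$, let $\mu_\alpha$ be the coefficient of $e_l$ in $\mu(e_i,e_j)$. For $A=\diag(a_1,\dots,a_n)$ put $\alpha(A):=a_l-a_i-a_j$. Then
\begin{equation}\label{eqn_diag}
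 (\pi(A)\mu)_\alpha=\alpha(A)\,\mu_\alpha,\qquad (e^A\cdot\mu)_\alpha=e^{\alpha(A)}\mu_\alpha .
\end{equation}

Suppose now that the basis is orthonormal for a scalar product $\la\cdot,\cdot\ra$, which will be chosen in Section \ref{sec_filt}. We set $\la A,A'\ra=\tr A^tA'$, $\sym A=\frac12(A+A^t)$ and $\Vert\mu\Vert^2=\sum_\alpha\mu_\alpha^2$, summing over all ordered triples. Then $\pi(A)^t=\pi(A^t)$. For a Lie bracket $\mu$, let $(\Ss_\mu,g_\mu)$ be the corresponding simply-connected group with the left-invariant metric defined by $\la\cdot,\cdot\ra$. Integrating the isomorphism $h$ shows that $(\Ss_{h\cdot\mu},g_{h\cdot\mu})$ is isometric to $\Ss_\mu$ with the metric $\la h\,\cdot,h\,\cdot\ra$. The Ricci endomorphism of $g_\mu$ is
\begin{equation}\label{eqn_ric}
 \Ric_\mu=\Rs_\mu-\sym(\ad_\mu\mcv_\mu),\qquad \Rs_\mu:=\mm_\mu-\tfrac12\kf_\mu,
\end{equation}
see \cite[7.38]{Bes87} and \cite{Lau13}. Here $\la\mcv_\mu,X\ra=\tr\ad_\mu X$, and the symmetric maps $\kf_\mu$ and $\mm_\mu$ are defined by
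\begin{equation}\label{eqn_mm}
 \la\kf_\mu X,Y\ra=\tr(\ad_\mu X\ad_\mu Y),\qquad
 \la\mm_\mu,A\ra=\tfrac14\la\pi(A)\mu,\mu\ra\quad(A\in\mathfrak{gl}(\sg)).
\end{equation}

Set $f(\mu):=-\tr\Rs_\mu=\frac14\Vert\mu\Vert^2+\frac12\tr\kf_\mu$. Since $\kf_{h\cdot\mu}=(h^{-1})^t\kf_\mu h^{-1}$, we have
\begin{equation}\label{eqn_df}
 {\rm d}f|_\mu(\pi(A)\mu)=2\la\Rs_\mu,A\ra,\qquad\text{and hence}\quad \Rs_\mu\perp\Der(\mu).
\end{equation}

\begin{lemma}\label{lem_real}
If $\mu_0$ is of real type, there is $\varepsilon>0$ such that $f(\mu)\geq\frac\varepsilon4\Vert\mu\Vert^2$ for all $\mu\in\Gl(\sg)\cdot\mu_0$.
\end{lemma}

\begin{proof}
By hypothesis, the non-negative quadratic forms $\sum(\re\lambda_j)^2$ and $\sum|\lambda_j|^2$ have the same kernel. So $2\sum(\re\lambda_j)^2\geq\varepsilon\sum|\lambda_j|^2$ for some $\varepsilon\in(0,1]$, and the same $\varepsilon$ works for every $\mu$ isomorphic to $\mu_0$. The map $\ad_\mu Y$ takes values in the nilradical $\ngo_\mu$ of $\mu$, so its non-zero eigenvalues are those of its restriction to $\ngo_\mu$. Summing over the eigenvalues $\lambda$ and using Schur's inequality, we get
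\[
 \la\kf_\mu Y,Y\ra=\sum\big(2(\re\lambda)^2-|\lambda|^2\big)\geq-(1-\varepsilon)\sum|\lambda|^2
 \geq-(1-\varepsilon)\,\Vert\ad_\mu Y|_{\ngo_\mu}\Vert^2 .
\]
Now $\kf_\mu$ vanishes on $\ngo_\mu$, and $2\sum_i\Vert\ad_\mu Y_i|_{\ngo_\mu}\Vert^2\leq\Vert\mu\Vert^2$ for an orthonormal basis $(Y_i)$ of $\ngo_\mu^\perp$. Thus $\tr\kf_\mu\geq-\frac{1-\varepsilon}2\Vert\mu\Vert^2$, which is the claim.
\end{proof}

\section{The optimal filtration}\label{sec_filt}

We now attach to $\mu_0$ an endomorphism $W$, without reference to any metric. The properties of $W$ that we need are listed in Theorem \ref{thm_filt}.

\begin{definition}
An $\RR$-diagonalizable endomorphism $U$ of $\sg$, with eigenspaces $\sg_a$, is \emph{admissible} for a bracket $\mu$ if $\mu(\sg_a,\sg_b)\subset\bigoplus_{c\geq a+b}\sg_c$ for all $a,b$. In any eigenbasis of $U$, this says that $\alpha(U)\geq0$ whenever $\mu_\alpha\neq0$.
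\end{definition}

Among all endomorphisms admissible for $\mu_0$, let $W$ be one which minimizes
\[
 \tr(W-\Id)^2,\qquad\text{and put}\quad\beta:=W-\Id .
\]
A minimizer exists. Indeed, in each basis the admissible diagonal maps form a closed cone in $\RR^n$, which depends only on the set $\{\alpha:(\mu_0)_\alpha\neq0\}$. Only finitely many cones occur, so their union contains a point nearest to $(1,\dots,1)$.

We fix an eigenbasis $e_1,\dots,e_n$ of $W$, ordered by non-decreasing eigenvalue, and declare it orthonormal. From now on $\sg_w$ denotes the $w$-eigenspace of $W$, and blocks refer to these spaces. Let
\[
 \K\subset\G\subset\Q\subset\Gl(\sg)
\]
be the groups of orthogonal block diagonal, block diagonal and block lower triangular maps. By the singular value decomposition in each block, every element of $\G$ is of the form $k'e^Ak$ with $k,k'\in\K$ and $A$ diagonal.

The brackets $\mu$ for which $W$ is admissible form a $\Q$-invariant linear subspace. For such $\mu$ and for $h\in\Q$, set
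\[
 \hat\mu:=\lim_{s\to\infty}e^{-sW}\cdot\mu,\qquad \hat h:=\lim_{s\to\infty}e^{-sW}he^{sW}\in\G,
 \qquad\text{so that}\quad \widehat{h\cdot\mu}=\hat h\cdot\hat\mu .
\]
Thus $\hat h$ is the block diagonal part of $h$, and $\mu\mapsto\hat\mu$ is the orthogonal projection which keeps the $\mu_\alpha$ with $\alpha(W)=0$. In particular $\hat\mu_0\in\overline{\Q\cdot\mu_0}$ is a solvable Lie bracket, and $W\in\Der(\hat\mu_0)$. Finally, consider the homomorphism
\[
 \chi:\Q\to\RR,\qquad \chi(h):=\sum_w(w-1)\log\big|\det\hat h|_{\sg_w}\big| .
\]
It vanishes on $\K$, and its differential at the identity is $\la\beta,\cdot\,\ra$.

\begin{theorem}\label{thm_filt}
The following hold.
\begin{itemize}
\item[(i)] $\la\beta,W\ra=0$ and $\tr\beta<0$.
\item[(ii)] For each $C>0$, the function $\chi$ is bounded above on $\{h\in\Q:\Vert h\cdot\mu_0\Vert\leq C\}$.
\item[(iii)] $W$ is positive semi-definite, and its image is $\ngo$.
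\end{itemize}
\end{theorem}

The proof uses the first variation of the minimization problem.

\begin{lemma}\label{lem_var}
If $U$ commutes with $W$ and is admissible for $\hat\mu_0$, then $\tr\beta U\geq0$.
\end{lemma}

\begin{proof}
Take a common eigenbasis of $U$ and $W$. If $(\mu_0)_\alpha\neq0$, then either $\alpha(W)>0$, or $\alpha(W)=0$ and $(\hat\mu_0)_\alpha\neq0$, in which case $\alpha(U)\geq0$. Hence $W+sU$ is admissible for $\mu_0$ for small $s>0$, and so $\tr(\beta+sU)^2\geq\tr\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_filt}]
(i) Lemma \ref{lem_var} with $U=\pm W$ gives $\la\beta,W\ra=0$, that is, $\tr\beta=-\Vert\beta\Vert^2$. Since $\mu_0\neq0$, the identity is not admissible, so $\beta\neq0$.

(ii) Suppose that $\chi(h_m)\to\infty$ while $h_m\cdot\mu_0$ is bounded. Write $\hat h_m=k_m'e^{A_m}k_m$ as above, and pass to a subsequence with $k_m\to k\in\K$. Then $\chi(h_m)=\la\beta,A_m\ra$ and
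\[
 \Vert e^{A_m}k_m\cdot\hat\mu_0\Vert=\Vert\hat h_m\cdot\hat\mu_0\Vert\leq\Vert h_m\cdot\mu_0\Vert\leq C .
\]
By \eqref{eqn_diag}, the sequence $\alpha(A_m)$ is bounded above for each $\alpha$ in $\Sigma:=\{\alpha:(k\cdot\hat\mu_0)_\alpha\neq0\}$. On the other hand, if $A$ is diagonal and $\alpha(A)\geq0$ for all $\alpha\in\Sigma$, then Lemma \ref{lem_var} applied to $k^{-1}Ak$ gives $\la\beta,A\ra\geq0$. By Farkas' lemma, the linear form $\la\beta,\cdot\,\ra$ on diagonal maps is therefore a non-negative combination of the forms $\alpha\in\Sigma$. So $\la\beta,A_m\ra$ is bounded above, a contradiction.

(iii) We claim that if $0\neq X\in\sg_d$ and $d\leq0$, then $N:=\ad_{\hat\mu_0}X$ is not nilpotent. Suppose it is. Since $N\sg_w\subset\sg_{w+d}$ and $NX=0$, there is a Jordan basis for $N$, made of chains
\[
 v,\ Nv,\ \dots,\ N^pv\qquad(N^{p+1}v=0)
\]
of eigenvectors of $W$, in which $X$ ends a chain. (Choose a basis of $\ker N$ consisting of eigenvectors of $W$, containing $X$ and adapted to the $W$-invariant subspaces $\ker N\cap\im N^p$. Then lift its elements to eigenvectors of $W$.) Let $p_X$ be the value of $p$ for the chain of $X$. Then $p_X\leq1$. For if $X=N^2Z$, then $\ad_{\hat\mu_0}(NZ)$ would map $X$ to $-X$, whereas elements of the derived algebra are $\ad$-nilpotent.

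Let $U$ act on each chain with the eigenvalues $-p,-p+2,\dots,p$. Then $U$ and $N$ are the neutral and the raising operator of a representation of $\mathfrak{sl}_2$ on $\sg$. As $N$ is a derivation, $\pi(N)\hat\mu_0=0$. The kernel of a raising operator lies in the sum of the non-negative weight spaces, so $U$ is admissible for $\hat\mu_0$. On each chain $U$ is traceless and $\beta-\frac d2U$ is a multiple of the identity. Hence $\tr\beta U=\frac d2\tr U^2$.

Now define $U'$ by raising the eigenvalue of the single basis vector $X$ from $p_X$ to $2$. This does no harm to brackets of two basis vectors other than $X$. Bracketing with $X$ is the map $N$, which raises the eigenvalues of $U$ by $2$. So $U'$ is still admissible for $\hat\mu_0$, and it commutes with $W$. But
\[
 \tr\beta U'=\tfrac d2\tr U^2+(2-p_X)(d-1)<0 .
\]
This contradicts Lemma \ref{lem_var} and proves the claim.

If $d<0$, then $N\sg_w\subset\sg_{w+d}$ forces $N$ to be nilpotent. Hence $W\geq0$. For any $X\in\sg$, with component $X_0$ in $\sg_0$, the map $\ad_{\mu_0}X$ is then block lower triangular with block diagonal part $\ad_{\hat\mu_0}X_0$. By the claim it is nilpotent exactly when $X_0=0$. Thus $\ngo=\im W$.
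\end{proof}

We write $\ag:=\ker W=\ngo^\perp$.

\begin{corollary}\label{cor_closure}
Let $\mu\in\overline{\Q\cdot\mu_0}$. Then $\mu(\sg,\sg)\subset\ngo$, and each $\ad_\mu X$ is block lower triangular, strictly so if $X\in\ngo$. Moreover, $\kf_\mu\ngo=0$, $\kf_\mu\sg\subset\ag$, $\mcv_\mu\in\ag$, and
\[
 \la\Rs_\mu,W\ra\geq0,\qquad\text{with equality if and only if }\mu=\hat\mu .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm_filt}, (iii), the group $\Q$ preserves $\ngo$, so $\mu(\sg,\sg)\subset\ngo$. Triangularity holds because $W\geq0$ is admissible for $\mu$, and it gives the statements on $\kf_\mu$ and $\mcv_\mu$. Hence $\la\kf_\mu,W\ra=0$, and $\la\Rs_\mu,W\ra=\frac14\sum_\alpha\alpha(W)\mu_\alpha^2$ is a sum of non-negative terms.
\end{proof}

\section{Uniqueness of the limit solvsoliton}\label{sec_uniq}

The limit points of the rescaled Ricci flow will lie in the $\K$-invariant set
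\[
 \cca:=\big\{\mu\in\overline{\Q\cdot\mu_0}\ :\ \Rs_\mu=\beta\big\}.
\]
This section is devoted to the following result.

\begin{theorem}\label{thm_uniq}
Any two brackets in $\cca$ lie in the same $\K$-orbit.
\end{theorem}

For a bracket $\mu$ let $q_\mu(X):=\sum(\re\lambda)^2$, where $\lambda$ runs through the eigenvalues of $\ad_\mu X$ with multiplicity. This is continuous in $\mu$, and $q_{h\cdot\mu}(X)=q_\mu(h^{-1}X)$.

\begin{lemma}\label{lem_normal}
If $\mu\in\cca$, then $\mu=\hat\mu$, the metric $g_\mu$ is a solvsoliton with negative scalar curvature, and $q_\mu(Y)=\Vert Y\Vert^2$ for all $Y\in\ag$.
\end{lemma}

\begin{proof}
Since $\la\beta,W\ra=0$, Corollary \ref{cor_closure} gives $\mu=\hat\mu$. So $W\in\Der(\mu)$ and $\mu(\ag,\ag)\subset\ag\cap\ngo=0$. Let $Y\in\ag$ and $D:=\ad_\mu Y$. Then $[W,D]=\ad_\mu(WY)=0$ and $D\kf_\mu=\kf_\mu D=0$. Hence $D$ commutes with $\mm_\mu=\beta+\frac12\kf_\mu$, and since $\pi(D)\mu=0$,
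\[
 0=4\la\mm_\mu,[D,D^t]\ra=\big\la[\pi(D),\pi(D)^t]\mu,\mu\big\ra=\Vert\pi(D^t)\mu\Vert^2 .
\]
Thus $D^t\in\Der(\mu)$. Taking $Y=\mcv_\mu$, we see that $\Ric_\mu+\Id=W-\sym(\ad_\mu\mcv_\mu)$ is a derivation. Also $\scal(g_\mu)=\tr\beta-\Vert\mcv_\mu\Vert^2<0$.

As $Y\perp\mu(\sg,\sg)$, we have $D^tY=0$. So $[D^t,D]=\ad_\mu(D^tY)=0$, and $D$ is normal. For the same reason, \eqref{eqn_mm} with $A=\la\,\cdot\,,Y\ra Y$ reads $\la\mm_\mu Y,Y\ra=-\frac12\Vert D\Vert^2$. Therefore
\[
 \Vert Y\Vert^2=-\la\Rs_\mu Y,Y\ra=\tfrac12\Vert D\Vert^2+\tfrac12\tr D^2=\Vert\sym D\Vert^2=q_\mu(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
Let $\mu,\nu\in\cca$. Since $\mu=\hat\mu$ and $\nu=\hat\nu$, there are $h_m,h_m'\in\G$ with $h_m\cdot\hat\mu_0\to\mu$ and $h_m'\cdot\hat\mu_0\to\nu$. Write $h_m'h_m^{-1}=(k_m')^{-1}e^{A_m}k_m$ with $A_m$ diagonal, and pass to a subsequence with $k_m\to k$ and $k_m'\to k'$ in $\K$. Replace $\mu,\nu$ by $k\cdot\mu,\,k'\cdot\nu$. The brackets $\mu_m:=k_mh_m\cdot\hat\mu_0\in\overline{\Q\cdot\mu_0}$, $m\geq1$, then satisfy
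\begin{equation}\label{eqn_two}
 \mu_m\to\mu,\qquad e^{A_m}\cdot\mu_m\to\nu .
\end{equation}
We show that $\mu=\nu$.

Let $e_i\in\ag$, and let $a_{m,i}$ be the corresponding entry of $A_m$. By Lemma \ref{lem_normal}, both $q_{\mu_m}(e_i)$ and $q_{e^{A_m}\cdot\mu_m}(e_i)=e^{-2a_{m,i}}q_{\mu_m}(e_i)$ tend to $1$. Hence $A_m|_\ag\to0$. Since $\kf_{\mu_m}$ has only an $\ag$-block, it follows that $\kf_\nu=\lim e^{-A_m}\kf_{\mu_m}e^{-A_m}=\kf_\mu$. Together with $\Rs_\nu=\Rs_\mu$ this gives $\mm_\nu=\mm_\mu$. So for every $m$,
\[
 0=4\la\mm_\nu-\mm_\mu,A_m\ra=\sum_\alpha\alpha(A_m)\,\big(\nu_\alpha^2-\mu_\alpha^2\big).
\]
By \eqref{eqn_diag} and \eqref{eqn_two}, $\big(e^{2\alpha(A_m)}-1\big)(\mu_m)_\alpha^2\to\nu_\alpha^2-\mu_\alpha^2$. If this limit is not zero, then $\alpha(A_m)$ has the same sign as the limit for large $m$, and the corresponding summand is positive. All other summands vanish. Thus $\nu_\alpha^2=\mu_\alpha^2$ for all $\alpha$. Finally $\mu_\alpha\nu_\alpha=\lim e^{\alpha(A_m)}(\mu_m)_\alpha^2\geq0$, so $\mu_\alpha=\nu_\alpha$.
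\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

It remains to show that the rescaled flow approaches $\cca$. We first note that global coordinates turn convergence of brackets into convergence of metrics.

\begin{lemma}\label{lem_CG}
For $\mu\in\overline{\Q\cdot\mu_0}$ there are diffeomorphisms $\Phi_\mu:\sg\to\Ss_\mu$, with $\Phi_\mu(0)=e$, such that $\Phi_\mu^*g_\mu$ depends continuously on $\mu$ in the topology of smooth convergence on compact sets.
\end{lemma}

\begin{proof}
Let $r=\dim\ag$. By Corollary \ref{cor_closure}, $\ngo\subset\ngo+\RR e_1\subset\dots\subset\sg$ is a chain of ideals of $(\sg,\mu)$, the first of which is nilpotent. So $\Ss_\mu$ is an iterated semidirect product of a simply-connected nilpotent group with $r$ copies of $\RR$, and
\[
 \Phi_\mu\Big(X+\sum_{i\leq r}y_ie_i\Big):=\exp(X)\exp(y_1e_1)\cdots\exp(y_re_r),\qquad X\in\ngo,
\]
is a diffeomorphism. Put $P_r=\Id$ and $P_{i-1}=P_i\,e^{-y_i\ad_\mu e_i}$. The left Maurer-Cartan form pulls back to
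\[
 \theta_\mu=P_0\sum_{j\geq0}\frac{(-\ad_\mu X)^j}{(j+1)!}\,{\rm d}X+\sum_{i\leq r}P_ie_i\,{\rm d}y_i .
\]
This expression is smooth in $(\mu,X,y)$, and $\Phi_\mu^*g_\mu=\la\theta_\mu,\theta_\mu\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $(\sg,\mu_0)$ be the Lie algebra of $\Ss$. Put $\tau=\frac12\log(1+2t)$ and $\tilde g(\tau)=g(t)/(1+2t)$, so that $\tilde g'=-2\operatorname{ric}(\tilde g)-2\tilde g$, where primes denote $\tau$-derivatives. By Gram-Schmidt, $\tilde g=\la h\,\cdot,h\,\cdot\ra$ for a smooth curve of lower triangular matrices $h(\tau)\in\Q$. Setting $\mu:=h\cdot\mu_0$ and $E:=h'h^{-1}$, we obtain
\begin{equation}\label{eqn_flow}
 \mu'=\pi(E)\mu,\qquad \sym E=-\Ric_\mu-\Id .
\end{equation}

We first bound $\mu$. By \eqref{eqn_ric}, \eqref{eqn_df} and Cauchy-Schwarz, $f=f(\mu(\tau))$ satisfies
\begin{equation}\label{eqn_fprime}
 f'=-2\la\Rs_\mu,\Rs_\mu+\Id\ra\leq2f-\tfrac2nf^2 .
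\end{equation}
So $f$ is bounded above for $\tau\geq0$, and $\mu$ is bounded by Lemma \ref{lem_real}. Since $E$ is triangular, \eqref{eqn_flow} shows that $E$ and $\mu'$ are bounded as well. In particular $h$ and $h^{-1}$ are bounded on bounded intervals, and the solution exists for all $\tau\geq0$.

Next, consider
\[
 L:=\tfrac12f(\mu)-\chi(h),
\]
which is bounded below by Theorem \ref{thm_filt}, (ii). For fixed $\tau$, the maps $e^{s\ad_\mu\mcv_\mu}h$, $s\in\RR$, lie in $\Q$ by Corollary \ref{cor_closure}, and they all send $\mu_0$ to $\mu$. On them $\chi$ takes the values $s\la\beta,\ad_\mu\mcv_\mu\ra+\chi(h)$, so Theorem \ref{thm_filt}, (ii) also forces $\la\beta,\ad_\mu\mcv_\mu\ra=0$. Hence $\chi(h)'=\la\beta,E\ra=-\la\beta,\Rs_\mu+\Id\ra$. Using \eqref{eqn_fprime}, $\Id=W-\beta$, $\la\beta,W\ra=0$ and Corollary \ref{cor_closure}, we find
\[
 L'=-\la\Rs_\mu-\beta,\Rs_\mu+\Id\ra=-\Vert\Rs_\mu-\beta\Vert^2-\la\Rs_\mu,W\ra\leq-\Vert\Rs_\mu-\beta\Vert^2 .
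\]
Thus $\Vert\Rs_\mu-\beta\Vert^2$ is integrable over $[0,\infty)$. Its derivative is bounded, so it tends to zero.

Every limit point of the bounded curve $\mu(\tau)$ therefore lies in $\cca$. In particular $\cca$ is not empty, and by Theorem \ref{thm_uniq} it is a single orbit $\K\cdot\bar\mu$. As $\cca$ was defined from $\mu_0$ alone, the same $\bar\mu$ serves for all initial metrics. Choose $k(\tau)\in\K$ with $k(\tau)\cdot\mu(\tau)\to\bar\mu$. The bracket $k(\tau)\cdot\mu(\tau)$ defines a space isometric to $(\Ss,\tilde g(\tau))$. So by Lemma \ref{lem_CG}, $(\Ss,\tilde g(\tau))$ converges to $(\Ss_{\bar\mu},g_{\bar\mu})$ in Cheeger-Gromov topology.

By Lemma \ref{lem_normal}, $g_{\bar\mu}$ is a solvsoliton and $\scal(\tilde g(\tau))\to\scal(g_{\bar\mu})<0$. Since $|\scal(g)|\cdot g=|\scal(\tilde g)|\cdot\tilde g$, the theorem holds with $\bar\Ss=\Ss_{\bar\mu}$ and $\bar g=|\scal(g_{\bar\mu})|\cdot g_{\bar\mu}$.
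\end{proof}

\end{document}
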